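\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\sF}{\mathcal{F}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\chiloc}{\chi_{\mathrm{loc}}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\title[Local Euler characteristics via a Koszul complex]
{Local Euler characteristics of $A_n$-singularities\\ via a Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

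\begin{document}

\begin{abstract}
Bruin, Ilten and Xu determined Wahl's local Euler characteristic of the $m$th
symmetric power of the cotangent bundle at a surface singularity of type $A_n$.
We give a short proof of their formula. The minimal resolution of the standard
$A_n$-singularity carries a $1$-form with $n+1$ simple zeros. The Koszul complex
of this form computes the second difference in $m$ of the local Euler
characteristic, and the formula follows by solving the resulting recursion. The
argument needs neither Klyachko filtrations, nor Ehrhart theory, nor any
Riemann--Roch theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and definitions}\label{S:definitions}
We give a short proof of the formula of Bruin--Ilten--Xu \cite{BIX} for the local
Euler characteristic of symmetric differentials at an $A_n$-singularity. Interest
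in this invariant comes from an idea of Bogomolov--de Oliveira \cite{BO}: if a
surface of general type has enough singularities, then its resolution has a big
cotangent bundle, and so only finitely many of its curves have genus at most~$1$.

Throughout, $\kk$ is an algebraically closed field of characteristic $0$. Let $X$
be a normal surface over $\kk$ and let $s$ be a singular point. After shrinking
$X$, we may assume that it is affine and has no other singularity. Let
$\phi\colon Y\to X$ be the minimal resolution and put $U=Y\setminus\phi^{-1}(s)$.
Following Wahl \cite{Wahl}, the \emph{local Euler characteristic} of a vector
bundle $\sF$ on $Y$ is $\chiloc(s,\sF)=\chi^0(s,\sF)+\chi^1(s,\sF)$, with
\[
\chi^0(s,\sF)=\dim \HH^0(U,\sF)/\HH^0(Y,\sF),\qquad
\chi^1(s,\sF)=\dim \HH^1(Y,\sF).
\]

\subsection{The formula for $A_n$-singularities}
Our goal is the following result, whose proof is completed in
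Section~\ref{S:proof}.

\begin{theorem}[{\cite[Theorem~1.3]{BIX}}]\label{T:main}
Suppose that $s$ has type $A_n$, with $n\geq1$. Let $m\geq 0$, and let
$q\in\{0,\ldots,n\}$ be congruent to $m$ modulo $n+1$. Then
\[
\chiloc(s,S^m\Omega^1_Y)
=\frac{(n+1)^2-1}{n+1}\left(\frac{m^3}{6}+\frac{m^2}{2}+\frac{m}{4}\right)
+\frac{b_n(m)}{4(n+1)}\,m+\frac{c_n(m)}{12(n+1)},
\]
with $b_n(m)$ and $c_n(m)$ given by the table
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{cc|c|l}
n&q&b_n(m)&c_n(m)\\ \hline
\text{even}&\text{even}&0&2q^3-3(n-1)q^2+(n^2-4n-2)q\\
\text{even}&\text{odd}&0&2q^3-3(n-1)q^2+(n^2-4n-2)q-3(n+1)\\
\text{odd}&\text{even}&1&2q^3-3(n-1)q^2+(n^2-4n-5)q\\
\text{odd}&\text{odd}&-1&2q^3-3(n-1)q^2+(n^2-4n+1)q-3(n+1).
\end{array}
\]
\end{theorem}

We deduce the theorem from a recursion in $m$. To state it, fix $n$ and write
\[
p=n+1,\qquad \chi(m)=\chiloc(s,S^m\Omega_Y^1),\qquad
h(m)=\#\{i\in\ZZ : 0\leq i\leq m,\ p\mid 2i-m\}.
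\]
We take $S^{-1}\Omega^1_Y=0$, so that $\chi(-1)=h(-1)=0$. The following is proved
in Section~\ref{S:recursion}.

\begin{proposition}\label{P:recursion}
We have $\chi(0)=0$, and for all $m\geq 0$,
\[
\chi(m+1)-2\chi(m)+\chi(m-1)=p(m+1)-h(m).
\]
\end{proposition}

Every term here comes from one differential form. View the singularity as the
quotient of the $(u,v)$-plane by a cyclic group of order $p$, and tensor the
Koszul complex of $d(uv)$ with $S^m\Omega^1$. By the Clebsch--Gordan rule, the
terms of this complex give the left-hand side. On the resolution the form has $p$
simple zeros, each of which contributes the rank $m+1$. On the plane it has one
simple zero, which contributes the dimension $h(m)$ of the invariants in the
fibre over the origin.

\subsection{Literature}
The case $n=1$ of Theorem~\ref{T:main} is due to
Bruin--Thomas--V\'arilly-Alvarado \cite{BTVA}, and the leading term for general
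$n$ appears in work of Roulleau--Rousseau \cite{RR}. The proof of the full
theorem in \cite[Section~3]{BIX} is an induction on $n$. It compares toric
compactifications by means of Klyachko filtrations, rearranges the resulting
weighted lattice point counts, and extracts coefficients from their generating
function. None of these steps is needed below. The same paper also computes the
summand $\chi^0$ and gives applications to hyperbolicity; we do not revisit those
results.

A second route goes through the local Chern classes and orbifold Riemann--Roch
formulas of Wahl \cite{Wahl}, Blache \cite{Blache} and Langer \cite{Langer}. As
recorded by Asega--de Oliveira--Weiss \cite[(1.5)--(1.9)]{ADOW}, this theory
expresses $\chiloc(s,S^m\Omega^1_Y)$, at any quotient singularity, in terms of
local Chern numbers and a character sum over the local fundamental group.
Proposition~\ref{P:recursion} can also be obtained by taking second differences
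in that expression. Our contribution is to derive it directly from the definition
of $\chiloc$, using only exact sequences of vector spaces.

The tools themselves are classical. Koszul complexes were used by
Carrell--Lieberman \cite{CL} to localize cohomological computations at the zeros
of a vector field. The Koszul complex of a $1$-form on a singular germ defines
the homological index of Ebeling--Gusein-Zade--Seade \cite{EGS}, modelled on
G\'omez-Mont's index for vector fields. Du \cite[Section~5]{Du} uses a sequence
of the same shape to bound Wahl's second Chern number. The behaviour of $\chiloc$
in exact sequences is a theme of \cite{Wahl,Langer}, and we claim no novelty for
Lemma~\ref{L:additivity}.

\section{Preliminaries}

\subsection{The standard model}\label{S:model}
The numbers $\chi^0(s,\sF)$ and $\chi^1(s,\sF)$ are the lengths of the coherent
sheaves $(\phi_*\sF)^{\vee\vee}/\phi_*\sF$ and $R^1\phi_*\sF$, which are
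supported at $s$. Hence they are finite, and by flat base change they are
unaffected by passing to an \'etale neighbourhood of $s$. Any two
$A_n$-singularities have isomorphic completed local rings, and therefore a common
\'etale neighbourhood \cite[Corollary~2.6]{Artin}. So from now on we take
\[
X=\Aff^2/G=\Spec\kk[u^p,v^p,uv],
\]
where the group $G$ of $p$th roots of unity acts by
$(u,v)\mapsto(\zeta u,\zeta^{-1}v)$. The action is free away from the origin, so
$\Aff^2\setminus\{0\}\to U$ is an \'etale Galois cover with group $G$.

We use two standard facts about the minimal resolution $Y$. First,
$\HH^1(Y,\sO_Y)=0$, because the singularity is rational
\cite[Theorem~11.4.2]{CLS}. Second, $Y$ is covered by the $p$ affine planes
\[
Y_i=\Spec\kk[x_i,y_i],\qquad x_i=\frac{u^{i+1}}{v^{n-i}},\quad
y_i=\frac{v^{n+1-i}}{u^{i}}\qquad(i=0,\ldots,n);
\]
see \cite[Section~10.1]{CLS} or \cite[Section~2.1]{ADOW}. These coordinates
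satisfy
\begin{equation}\label{E:charts}
x_iy_i=uv,\qquad dx_i\wedge dy_i=p\,du\wedge dv.
\end{equation}
In particular, $du\wedge dv$ trivializes $\Omega^2_Y$. The origins of the $p$
charts are distinct points of $Y$, since for $j>i$ the function
$y_j=x_i^{-1}(x_iy_i)^{i+1-j}$ is not regular at the origin of $Y_i$.

\subsection{Local Euler characteristics in exact sequences}
The function $\chiloc$ is additive on direct sums. In an exact sequence there is
a correction term, which can be computed on $U$.

\begin{lemma}\label{L:additivity}
Let $0\to\sF_2\to\sF_1\to\sF_0\to\sQ\to0$ be an exact sequence of coherent
sheaves on $Y$, where the $\sF_i$ are vector bundles and $\sQ$ has finite
support. For $W\subset Y$ open, put
$\gamma(W)=\dim\coker\bigl(\HH^0(W,\sF_1)\to\HH^0(W,\sF_0)\bigr)$. Then
\[
\sum_{i=0}^2(-1)^i\chiloc(s,\sF_i)=\gamma(U)-\dim\HH^0(Y,\sQ).
\]
\end{lemma}

\begin{proof}
Since $X$ is affine and $\phi$ is projective, with fibres of dimension at most
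$1$, and an isomorphism away from $s$, every coherent sheaf on $Y$ has
finite-dimensional $\HH^1$ and vanishing $\HH^2$
\cite[III.8.5, III.8.8, III.11.2]{Hartshorne}. Let $\sI$ be the image of
$\sF_1\to\sF_0$. Taking cohomology on $Y$ of $0\to\sF_2\to\sF_1\to\sI\to0$ and
$0\to\sI\to\sF_0\to\sQ\to0$ gives exact sequences
\begin{gather*}
0\lra\HH^0(\sI)/\im\HH^0(\sF_1)\lra\HH^1(\sF_2)\lra\HH^1(\sF_1)
\lra\HH^1(\sI)\lra0,\\
0\lra\HH^0(\sF_0)/\HH^0(\sI)\lra\HH^0(\sQ)\lra\HH^1(\sI)
\lra\HH^1(\sF_0)\lra0.
\end{gather*}
The dimensions of the two quotients on the left add up to $\gamma(Y)$. Hence
$\gamma(Y)$ is finite, and
\[
\sum_{i}(-1)^i\chi^1(s,\sF_i)=\gamma(Y)-\dim\HH^0(Y,\sQ).
\]

Next consider the inclusion of three-term complexes
$\HH^0(Y,\sF_\bullet)\subset\HH^0(U,\sF_\bullet)$. By left exactness of $\HH^0$,
they have homology only in degree $0$, of dimensions $\gamma(Y)$ and $\gamma(U)$.
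The terms of the quotient complex have the finite dimensions $\chi^0(s,\sF_i)$.
The long exact homology sequence therefore shows that $\gamma(U)$ is finite, and
\[
\sum_{i}(-1)^i\chi^0(s,\sF_i)=\gamma(U)-\gamma(Y).
\]
Adding the two identities proves the lemma.
\end{proof}

\section{Computation of $\chiloc$}

\subsection{Proof of Proposition~\ref{P:recursion}}\label{S:recursion}
Regular functions on $U$ extend to the normal surface $X$, and hence to $Y$.
Together with $\HH^1(Y,\sO_Y)=0$, this gives $\chi(0)=0$.

Let $\theta=d(uv)$. By \eqref{E:charts} we have $\theta=y_i\,dx_i+x_i\,dy_i$ on
$Y_i$. So the zero scheme $Z\subset Y$ of $\theta$ consists of $p$ reduced
points, namely the origins of the charts. The sequence
\[
0\lra\sO_Y\xrightarrow{\ \theta\ }\Omega^1_Y
\xrightarrow{\ \wedge\theta\ }\Omega^2_Y\lra\Omega_Y^2|_Z\lra0
\]
is exact, because on $Y_i$ it is the Koszul resolution of
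$\kk[x_i,y_i]/(x_i,y_i)$. We tensor it with $S^m\Omega^1_Y$ and apply
Lemma~\ref{L:additivity}, with $\sF_j=S^m\Omega^1_Y\otimes\Omega_Y^{2-j}$ and
$\sQ=\sF_0|_Z$. Since $\sF_0$ has rank $m+1$, we have
$\dim\HH^0(Y,\sQ)=p(m+1)$.

In characteristic $0$, a two-dimensional vector space $V$ has the
$\operatorname{GL}(V)$-equivariant Clebsch--Gordan decomposition
$S^mV\otimes V\cong S^{m+1}V\oplus(S^{m-1}V\otimes\bigwedge^2V)$. Being
equivariant, it holds for vector bundles of rank $2$ as well. As $\Omega^2_Y$ is
trivial, we obtain
\[
\sF_0\cong\sF_2\cong S^m\Omega^1_Y,\qquad
\sF_1\cong S^{m+1}\Omega^1_Y\oplus S^{m-1}\Omega^1_Y.
\]
The lemma now reads
\begin{equation}\label{E:koszul}
2\chi(m)-\chi(m+1)-\chi(m-1)=\gamma(U)-p(m+1).
\end{equation}

It remains to find $\gamma(U)$. Pull-back identifies the sections of $\sF_j$ over
$U$ with the $G$-invariant sections of $S^m\Omega^1\otimes\Omega^{2-j}$ over
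$\Aff^2\setminus\{0\}$, and these extend uniquely over the origin. Taking
$G$-invariants is exact, so $\gamma(U)$ is the dimension of the invariant part of
the cokernel of
\[
\HH^0\bigl(\Aff^2,S^m\Omega^1\otimes\Omega^1\bigr)
\xrightarrow{\ \wedge(v\,du+u\,dv)\ }
\HH^0\bigl(\Aff^2,S^m\Omega^1\otimes\Omega^2\bigr).
\]
The image consists of the sections that vanish at the origin. Thus the cokernel
has the basis
\[
(du)^i(dv)^{m-i}\otimes(du\wedge dv)\qquad(i=0,\ldots,m),
\]
and $\zeta\in G$ multiplies the $i$th element by $\zeta^{2i-m}$. Hence
$\gamma(U)=h(m)$, and \eqref{E:koszul} is the asserted recursion.\qed

\subsection{Solving the recursion}
The rest of the argument is arithmetic. For $m\geq-1$, write $m=ap+q$ with
$a\in\ZZ$ and $0\leq q\leq n$. Consider the cubic
\[
B(r)=r(r-p)(2r-p)=2r^3-3pr^2+p^2r,
\]
a rescaling of the third Bernoulli polynomial. It satisfies $B(0)=B(p)=0$ and
$B(p-1)=-B(1)$.

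\begin{lemma}\label{L:closed}
For all $m\geq-1$,
\begin{equation}\label{E:closed}
\chi(m)=\frac{p^2-1}{6p}(m+1)^3-\frac{p}{4}(m+1)+\frac{h(m)}{4}
+\frac{B(q+1)}{12p}.
\end{equation}
\end{lemma}

\begin{proof}
At $m=-1$ all four terms on the right vanish. At $m=0$ their sum is
$\frac{p-1}{12p}\bigl(2(p+1)-3p+(p-2)\bigr)=0$. By
Proposition~\ref{P:recursion}, it suffices to show that for $m\geq0$ the
right-hand side has second difference $p(m+1)-h(m)$. Here the second difference
of $f$ is $f(m+1)-2f(m)+f(m-1)$.

The first two terms together contribute $p(m+1)-(m+1)/p$.

For the third term, note that $h(m)$ counts the multiples of $p$ in $[-m,m]$ that
have the parity of $m$, and $h(m-1)$ counts the others. Hence
$h(m)+h(m-1)=2\lfloor m/p\rfloor+1$. Adding this identity to the one for $m+1$
shows that the third term contributes
\[
\frac12\left(\Bigl\lfloor\frac mp\Bigr\rfloor
+\Bigl\lfloor\frac{m+1}p\Bigr\rfloor+1\right)-h(m)
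=\begin{cases}
a+\frac12-h(m)&q<n,\\
a+1-h(m)&q=n.
\end{cases}
\]

If $q<n$, then the fourth term contributes
\[
\frac{B(q+2)-2B(q+1)+B(q)}{12p}=\frac{q+1}{p}-\frac12,
\]
where for $q=0$ we have used $B(p)=B(0)$. If $q=n$, then it contributes
$\bigl(B(1)-2B(p)+B(p-1)\bigr)/(12p)=0$.

In both cases the last two terms together give $a+(q+1)/p-h(m)=(m+1)/p-h(m)$. The
total is $p(m+1)-h(m)$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}\label{S:proof}
Let $m\geq0$ and $b=b_n(m)$. Put $\varepsilon=1$ if $q$ is even and
$\varepsilon=0$ if $q$ is odd. The number $h(m)$ counts the solutions of
$2i\equiv q\pmod p$ with $0\leq i\leq m$. For $0\leq i\leq q$ we have
$|2i-q|<p$, so this range contains $\varepsilon$ solutions. The range
$q<i\leq m$ consists of $a$ complete residue systems modulo $p$, each containing
$1+b$ solutions. Therefore
\[
p\,h(m)=(1+b)(m-q)+p\varepsilon.
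\]
We also have the expansions
\begin{align*}
2(p^2-1)(m+1)^3-3p^2(m+1)&=(p^2-1)(2m^3+6m^2+3m)-3m-p^2-2,\\
B(q+1)&=2q^3-3(n-1)q^2+(n^2-4n+1)q+p^2-3p+2.
\end{align*}
Substituting these three identities in \eqref{E:closed} gives
\[
12p\,\chi(m)=(p^2-1)(2m^3+6m^2+3m)+3bm+c,
\]
where
\[
c=2q^3-3(n-1)q^2+(n^2-4n-2-3b)q-3(n+1)(1-\varepsilon).
\]
The four rows of the table in Theorem~\ref{T:main} have
$(b,\varepsilon)=(0,1)$, $(0,0)$, $(1,1)$ and $(-1,0)$, and in each of them
$c=c_n(m)$. Division by $12p$ completes the proof.\qed

\begin{remark}
The generating function found in \cite[Section~3.4]{BIX} can be read off from
Proposition~\ref{P:recursion}. Indeed, $h$ is the Hilbert function of
$\kk[u,v]^G$, which is free over $\kk[u^p,v^p]$ with basis
$1,uv,\ldots,(uv)^n$. Multiplying the recursion by $z^{m+1}$ and summing over
$m\geq0$ yields
\[
\sum_{m\geq0}\chi(m)z^m=\frac{z}{(1-z)^2}
\left(\frac{n+1}{(1-z)^2}-\frac{1+z^2+\cdots+z^{2n}}{(1-z^{n+1})^2}\right).
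\]
\end{remark}

\end{document}
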